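\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}

\title{Stable extensions of prescribed vector bundles\\ on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $X$ be a smooth projective curve of genus $g\ge2$. Fix arbitrary semistable bundles $H$ and $Q$ on $X$, of ranks $r\ge s$, with $\mu(H)<\mu(Q)$. We prove that, apart from one explicit family in genus $2$, the middle term of a general extension
$$0\to H\to E\to Q\to0$$
is stable if $r\le(g-1)s+1$, if $H$ is stable and $r\le gs+2$, or if $H$ is general. Both bounds are sharp for every $X$ and every $s$. In characteristic $0$ the same conclusion holds if $\dim\Ext^1(Q,H)\ge r^2+s^2-1$, and this bound is sharp for integral slopes.
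\end{abstract}

\section*{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field $k$. We consider extensions
\begin{equation}\label{ext}
0\to H\to E\to Q\to0
\end{equation}
where $H$ and $Q$ are semistable bundles of ranks $r,s$ and degrees $a,b$. If $\mu(H)=\mu(Q)$, every such $E$ is semistable, and if $\mu(H)>\mu(Q)$, none is. So we always assume $\mu(H)<\mu(Q)$. After dualizing, we may and do assume $r\ge s$.

Ballico and Russo \cite{BR} proved that on elliptic, bielliptic and general complex curves, for all such $r,s,a,b$, \emph{some} pair $H,Q$ has a semistable extension. Russo and Teixidor i Bigas \cite{RT} (see also \cite{T1}) proved Lange's conjecture: on every complex curve of genus $g\ge2$, a general extension of a \emph{general} $Q$ by a \emph{general} $H$ is stable. There are later versions for successive extensions of general bundles \cite{T2} and for surfaces \cite{GL}. On an elliptic curve a general extension of two stable bundles is semistable; see \cite[Theorem 6.1]{Ra}, where the argument is credited to Coskun and Huizenga.

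In this paper $H$ and $Q$ are prescribed, and may be as special as one likes. We determine exactly the ranks for which a stable extension always exists. Call the pair $(H,Q)$ \emph{exceptional} if
$$g=2,\qquad r=s\ge2,\qquad H\simeq L^{\oplus r},\qquad Q\simeq M^{\oplus r},$$
with $L,M$ line bundles and $\deg M=\deg L+1$. For such a pair the general $E$ is semistable and no $E$ is stable (Remark \ref{rexc}). We prove the following theorems.

\begin{thm}\label{t1}
Assume $r\le(g-1)s+1$. Then for every non-exceptional pair of semistable bundles $H,Q$, the general extension {\rm(\ref{ext})} is stable. If $r\ge(g-1)s+2$, there are semistable $H,Q$ of ranks $r,s$, with $\mu(H)<\mu(Q)$, which have no semistable extension.
\end{thm}

\begin{thm}\label{t2}
Assume $r\le gs+2$. Then for every stable $H$ and every semistable $Q$, the general extension {\rm(\ref{ext})} is stable. If $r\ge gs+3$, there are stable $H,Q$ of ranks $r,s$, with $\mu(H)<\mu(Q)$, which have no stable extension.
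\end{thm}

\begin{thm}\label{t3}
Assume that $k$ has characteristic $0$ and that
\begin{equation}\label{kron}
\dim\Ext^1(Q,H)=(g-1)rs+br-as\ \ge\ r^2+s^2-1 .
\end{equation}
Then for every non-exceptional pair of semistable bundles $H,Q$, the general extension {\rm(\ref{ext})} is stable. If $a/r$ and $b/s$ are integers and {\rm(\ref{kron})} fails, there are semistable $H,Q$ with these invariants which have no stable extension.
\end{thm}

\begin{thm}\label{t4}
Fix any $r\ge s\ge1$ and $a,b$ with $as<br$. Let $H$ be a general stable bundle of rank $r$ and degree $a$. Then for every semistable $Q$ of rank $s$ and degree $b$, the general extension {\rm(\ref{ext})} is stable.
\end{thm}

Theorem \ref{t4} gives Lange's conjecture in every characteristic, with the bundle of smaller rank arbitrary. Theorem \ref{t3} shows that, for fixed ranks and in characteristic $0$, only finitely many $(a,b)$, up to twist, admit a pair with no stable extension. We do not classify these $(a,b)$ for non-integral slopes, and we do not know whether Theorem \ref{t3} holds in positive characteristic. For integral slopes, (\ref{kron}) is the condition for $(r,s)$ to be a root of a generalized Kronecker quiver \cite{K}.

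Our starting point is a dimension count of a classical kind (compare \cite{LN,RT}). As in \cite{BR,RT}, we use elementary transformations. Since our bundles are not general, the count needs precise upper bounds for spaces of homomorphisms. One is the bound of Brambila-Paz, Grzegorczyk and Newstead \cite{BGN}; the other is Proposition \ref{pbil}.

Section 1 contains the dimension count and the examples showing sharpness. Section 2 contains the bounds. We prove Theorems \ref{t1} and \ref{t4} in Section 3, Theorem \ref{t2} in Section 4 and Theorem \ref{t3} in Section 5.

\section{General remarks}

The \emph{factors} of a bundle $V$ are the stable quotients of a Jordan--H\"older refinement of its Harder--Narasimhan filtration. For a real number $\alpha$ we write $V>\alpha$ if all the factors have slope $>\alpha$, and similarly for $\ge$, $<$, $\le$. We denote by $V_+$ the largest term of the Harder--Narasimhan filtration with $V_+>0$, and by $V_p$ the fibre at $p\in X$. We put $\hom=\dim\Hom$. This function is subadditive in each variable, so it can be bounded factor by factor.

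\begin{lemma}\label{lmod}
Let $B$ be a coherent sheaf with no quotient of negative degree. Then $B$ has a subsheaf $B'$ of colength $\deg B$ which is zero or a semistable bundle of degree $0$. If $B$ is a bundle, $B\le1$ and $p\in X$, we may take $B'\supset B(-p)$.
\end{lemma}

\begin{proof}
Splitting off the torsion, we may assume that $B$ is a bundle. Let $V\ge0$ be a bundle of positive degree, and let $V'$ be the kernel of a map $V\to k(p)$ which is non-zero on $V_+$. Every non-zero quotient of $V_+$ has degree $\ge1$, so $V_+\cap V'\ge0$. Since $V'/(V_+\cap V')=V/V_+$, we get $V'\ge0$. Starting from $B$, repeat this $\deg B$ times. If $B\le1$ and $B(-p)\subset V\subset B$, then $V_+\not\subset B(-p)$, so the map can be chosen to vanish on $B(-p)$.
\end{proof}

\begin{corollary}\label{cmod}
{\rm(a)} If $A>0$ and $B$ is as in Lemma \ref{lmod}, then $\hom(A,B)\le\rk A\,\deg B$.

{\rm(b)} If $A\le1$ and $B<1$, then $\hom(A,B)\le\rk B\,(\rk A-\deg A)$.
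\end{corollary}

\begin{proof}
In (a) we have $\Hom(A,B')=0$, so $\Hom(A,B)$ embeds in $\Hom(A,B/B')$. For (b), apply (a) to $B^*(p)$ and $A^*(p)$.
\end{proof}

\begin{remark}\label{req}
Let $A,B$ be semistable of the same slope, and let $n$ be its denominator. All their factors have rank at least $n$. Hence $\hom(A,B)\le\rk A\rk B/n^2$.
\end{remark}

We now fix notation for the whole paper. A subbundle $0\ne F\ne E$ of an extension (\ref{ext}) is \emph{destabilizing} if $\mu(F)\ge\mu(E)$. For such an $F$ set
$$G=E/F,\quad H_1=F\cap H,\quad Q_1=F/H_1\subset Q,\quad H_2=H/H_1\subset G,\quad Q_2=Q/Q_1=G/H_2.$$
Only $Q_2$ may have torsion. Put $r_i=\rk H_i$, $s_i=\rk Q_i$, $\Delta=\mu(Q)-\mu(H)$ and
$$\delta_H=r_1\mu(H)-\deg H_1\ge0,\qquad\delta_Q=s_1\mu(Q)-\deg Q_1\ge0,$$
$$\kappa=rs_1-sr_1=sr_2-rs_2=s_1r_2-r_1s_2.$$
The inequality $\mu(F)\ge\mu(E)$ reads
\begin{equation}\label{delta}
\delta:=\delta_H+\delta_Q\le\frac{\Delta\kappa}{r+s}.
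\end{equation}
Thus, given $r,s,a,b$, the ranks and degrees of $H_1,Q_1$ take finitely many values. Moreover $\kappa\ge0$. This gives $s_1>0$, $r_2>0$ and
$$u:=\frac{r_1}{s_1}=\frac rs-\frac\kappa{ss_1}\le\frac rs,\qquad
v:=\frac{s_2}{r_2}=\frac sr-\frac\kappa{rr_2}\le\frac sr\le1 .$$
Let $m_H$ be the dimension of the Quot scheme of $H$ at the point $H_1$, and define $m_Q$ in the same way. Looking at tangent spaces, we have $m_H\le\hom(H_1,H_2)$ and $m_Q\le\hom(Q_1,Q_2)$.

\begin{lemma}\label{lcount}
For a general extension, every destabilizing subbundle satisfies
\begin{equation}\label{count}
(g-1)s_1r_2+r_2\deg Q_1-s_1\deg H_2\le m_H+m_Q.
\end{equation}
\end{lemma}

\begin{proof}
The left side is $-\chi(Q_1,H_2)$. The subsheaf $F/H_1$ of $E/H_1$ lifts $Q_1$. So the class of $E$ lies in the kernel of the surjection $\Ext^1(Q,H)\to\Ext^1(Q_1,H_2)$, and this kernel has codimension at least $-\chi(Q_1,H_2)$. Fix the ranks and degrees. The pairs $(H_1,Q_1)$ violating (\ref{count}) form an open subset of a product of Quot schemes, of dimension less than $-\chi(Q_1,H_2)$. Hence the union of the corresponding kernels is not dense in $\Ext^1(Q,H)$.
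\end{proof}

\begin{remark}\label{rexc}
For an exceptional pair, $\Ext^1(M,L)$ has dimension $2$, so an extension class is a pair of $r\times r$ matrices. A general pair is diagonalized by $GL_r\times GL_r$. So the general $E$ is a direct sum of $r$ non-split extensions of $M$ by $L$, each of which is stable. Since stability is open, no $E$ is stable.
\end{remark}

\begin{proof}[Proof of the second assertions of Theorems \ref{t1}, \ref{t2} and \ref{t3}]
Let $Q$ be stable of rank $s$ and degree $1$, and put $n=(g-1)s+2$. Then $\dim\Ext^1(Q,\OO)=n-1$. So if $\hom(H,\OO)\ge n$, every extension has a non-zero map $E\to\OO$.

If $r\ge n$, take $H=\OO^{\oplus r}$. Then $\deg E=1$, and $E$ is not semistable.

If $r\ge gs+3$, we use a construction from \cite{BGN}. Let $W$ be stable of degree $1$ and rank $r-n\ge s+1$. Then $h^1(W^*)=(g-1)(r-n)+1\ge n$. Use $n$ independent classes to form an extension $0\to\OO^{\oplus n}\to B\to W\to0$; then $\Hom(B,\OO)=0$. A stable quotient of $B$ of slope $\le0$ would receive a non-zero map from $\OO^{\oplus n}$, and so would be $\OO$. Hence $B>0$, and $B$ is stable because $\deg B=1$. Take $H=B^*$. Then $\deg E=0$, and $E$ is not stable.

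For integral slopes take $H=L^{\oplus r}$ and $Q=M^{\oplus s}$ with $L,M$ line bundles. If (\ref{kron}) fails, every class in $\Ext^1(Q,H)$ has a stabilizer of dimension $\ge2$ in $GL_r\times GL_s$. So no $E$ is simple.
\end{proof}

\section{Bundles of small slope}

The next lemma rests on the familiar fact that a projective space has no non-trivial fibration.

\begin{lemma}\label{lproj}
Let $C<0$ be a bundle and let $\Lambda\ne0$ be a subspace of $C_p$. Then one of the following holds.

{\rm(a)} $\Lambda\subset D_p$ for some subbundle $D\subset C$ of degree $-1$.

{\rm(b)} There is $0\ne\xi\in\Lambda$ such that $D_p\cap\Lambda=k\xi$ for every subbundle $D\subset C$ of degree $-1$ with $\xi\in D_p$.
\end{lemma}

\begin{proof}
Non-zero subsheaves of $C$ have degree $\le-1$, so those of degree $-1$ are subbundles. Let $D,D'$ be two of them with $D_p\cap D'_p\ne0$. If $D\cap D'\ne0$, then $\deg(D+D')\ge-1$. If $D\cap D'=0$, then $D+D'$ has degree $-2$ and is not saturated. In both cases $D$ and $D'$ lie in a common subbundle of degree $-1$.

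Assume that (b) fails. Then each $\xi\in\PP(\Lambda)$ lies in a largest subbundle $D(\xi)$ of degree $-1$. The linear space $Z(\xi)=\PP(D(\xi)_p\cap\Lambda)$ has positive dimension, and $D(\cdot)$ is constant on it.

Let $n$ be the least rank of a $D(\xi)$. Since Quot schemes are projective, the set $\Omega=\{\xi:\rk D(\xi)=n\}$ is open. Let $R$ be the Quot scheme of subsheaves of $C$ of rank $n$ and degree $-1$, and put $I=\{(\xi,D)\in\Omega\times R:\xi\in\PP(D_p)\}$. The projection $I\to\Omega$ is proper and bijective, hence a homeomorphism.

Fix $\xi_0\in\Omega$ and an affine neighbourhood $R_0$ of $D(\xi_0)$ in $R$. The open set $\{\xi\in\Omega:D(\xi)\in R_0\}$ contains $Z(\xi_0)$. So it contains one line through $\xi_0$, and therefore the general line through $\xi_0$. The preimage in $I$ of such a line is complete and connected, so it maps to a point of $R_0$. Thus $D(\xi)=D(\xi_0)$ for general $\xi$, and (a) holds.
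\end{proof}

\begin{prop}\label{pbil}
If $0<A<1$ and $0<B<1$, then
$$\hom(A,B)\le(\rk A-\deg A)\deg B.$$
\end{prop}

\begin{proof}
Fix $p\in X$. Call a sheaf $A'$ with $A(-p)\subset A'\subset A$ \emph{good} if $A'\ge0$ and $A'_+$ maps onto the vector space $U=A'/A(-p)$. Note that $\dim U=\rk A-\deg A+\deg A'$, and that $A$ is good.

We show that a good $A'$ of degree $\ge2$ has a good subsheaf of colength one. Put $P=A'_+$, and apply Lemma \ref{lproj} to $C=P^*$ and $\Lambda=U^*$. The subbundles of $C$ of degree $-1$ are the annihilators of the subbundles $K\subset P$ of degree $\deg P-1\ge1$. No such $K$ lies in $A(-p)$, because $A(-p)<0$. So (a) fails. Hence there is $0\ne\xi\in U^*$ such that every such $K$ killed by $\xi$ maps onto $\ker\xi\subset U$.

Let $A''$ and $P''$ be the kernels of $\xi$ on $A'$ and on $P$. As in Lemma \ref{lmod}, $A''\ge0$ and $P''\ge0$. Since $A''/P''=A'/P$, the bundle $K=A''_+$ equals $P''_+$; its degree is $\deg P-1$. If $K=P''$, it maps onto $\ker\xi$. Otherwise $P/K$ has positive rank and degree one, so it is torsion free because $P>0$. Then $K$ maps onto $\ker\xi$ by the choice of $\xi$. Thus $A''$ is good.

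Now take a good $A'$ of degree one, and take $B'\supset B(-p)$ as in Lemma \ref{lmod}. A map $\varphi:A\to B$ induces a map $U\to B/B'$. Suppose that this map is zero. Then $\varphi(A')\subset B'$, so $\varphi(A'_+)=0$. Therefore $\varphi(A')=\varphi(A(-p))\subset B(-p)$. Since $A'\ge0$ and $B(-p)<0$, we get $\varphi=0$. Hence
$$\hom(A,B)\le(\rk A-\deg A+1)\deg B.$$
Apply this to $A^{\oplus n}$, divide by $n$ and let $n\to\infty$.
\end{proof}

For semistable $V$ of slope $z$, the following is the bound of \cite{BGN}. The proof is a variant of theirs.

\begin{lemma}\label{lbgn}
If $V\le z$ with $0<z<1$, then $h^0(V)\le\rk V-\frac{1-z}{gz}\deg V$.
\end{lemma}

\begin{proof}
Put $n=h^0(V)$. A non-zero section of $V$ vanishes nowhere, so the sections span a subbundle $\OO^{\oplus n}$. Let $Y\subset V/\OO^{\oplus n}$ be semistable of slope $y>0$. Its preimage in $V$ is given by $n$ classes in $H^1(Y^*)$, a space of dimension $(g-1+y)\rk Y$. After splitting off a trivial summand, we obtain a subsheaf of $V$ of degree $y\rk Y$ and rank at most $(g+y)\rk Y$. So $y/(g+y)\le z$, that is, $y\le gz/(1-z)$. Hence $\deg V\le(\rk V-n)gz/(1-z)$.
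\end{proof}

From now on $\gamma=1-1/g$. For $B>0$ let $c(B)$ be the sum of the numbers $\rk B_i-\deg B_i$ over the factors $B_i$ of $B$ of slope $<1$. If $B\ne0$, then $c(B)\le\rk B-1$. For $\rk B\ge2$, equality forces $\deg B=1$.

\begin{corollary}\label{cbgn}
If $S$ is semistable of degree $0$ and $B>0$, then
$$\hom(S,B)\le\rk S\,\bigl(\deg B+\gamma\,c(B)\bigr).$$
\end{corollary}

\begin{proof}
We may assume $S$ and $B$ stable. Suppose $\mu(B)\ge1$. By Lemma \ref{lmod}, $B$ contains a semistable $B'$ of the same rank and of slope $1$. For general $q\in X$ no factor of $B'(-q)$ has the same determinant as $S$. So $\Hom(S,B)$ embeds in $\Hom(S,B/B'(-q))$, which has dimension $\rk S\deg B$.

Suppose $\mu(B)<1$. If $\rk S=1$, apply Lemma \ref{lbgn} to $S^*\otimes B$ with $z=\mu(B)$. If $\rk S\ge2$, embed $S$ with colength one in a bundle $\tilde S$. Proper subbundles of $\tilde S$ have degree $\le0$, so $\tilde S$ is stable of degree $1$. Proposition \ref{pbil} gives
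$$\hom(S,B)\le\hom(\tilde S,B)+\rk B\le(\rk S-1)\deg B+\rk B=\rk S\deg B+c(B).$$
This is enough, since $\gamma\rk S\ge1$.
\end{proof}

\section{Semistable bundles; proof of Theorems \ref{t1} and \ref{t4}}

In this section and the next we assume that the general extension $E$ is not stable, and we look for a contradiction. Choose a stable proper subbundle $F\subset E$ whose slope $\nu$ is maximal among all subsheaves of $E$. After twisting by a line bundle we may assume $0\le\nu<1$. Then
$$G\le\nu,\qquad H_2\le\nu,\qquad H_1\le\mu(H)<\nu\le\mu(Q).$$
In particular $Q_2$ has no quotient of negative degree. Put
$$x=\frac{m_H+r_2\deg H_1}{s_1r_2},\qquad y=\frac{m_Q-s_1\deg Q_2}{s_1r_2}.$$
From $\mu(G)\le\nu$ and (\ref{count}) we get
\begin{equation}\label{main}
g-1+(u-v)\nu\ \le\ g-1+\frac{\deg F}{s_1}-\frac{\deg G}{r_2}\ \le\ x+y .
\end{equation}

\begin{lemma}\label{lxy}
We have $x\le u$ and $y\le0$. If $\nu=0$, then $x\le\gamma(r_1-1)/s_1$ and $r_1\ge gs_1+1$. If $\nu=0$ and $r_1=gs_1+1$, then
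$$x=g-1,\qquad\deg G=\deg H_2=0,\qquad\deg H_1=-1.$$
\end{lemma}

\begin{proof}
Corollary \ref{cmod}(b) gives $x\le u$.

Suppose $\nu=0$ and $H_1=0$. Then $x=0$, and $Q_1=F$ is stable of degree $0$. Lemma \ref{lmod} gives $\hom(Q_1,Q_2)\le s_1\deg Q_2+s_2$. So $y\le s_2/(s_1r)<1$, against (\ref{main}). Hence $\nu>0$ or $H_1\ne0$. As $F$ is stable, in both cases $Q_1>0$, and Corollary \ref{cmod}(a) gives $y\le0$.

Let $\nu=0$, so that $H_1\ne0$ and $H_1^*>0$. Let $B$ be a factor of $H_2$. Applying Corollaries \ref{cmod}(a) and \ref{cbgn} to $\Hom(B^*,H_1^*)$, we find
$$\frac{\hom(H_1,B)}{\rk B}+\deg H_1\le
\begin{cases}0&\text{if }\mu(B)<0,\\ \gamma\,c(H_1^*)&\text{if }\mu(B)=0.\end{cases}$$
Therefore $g-1\le g-1-\deg G/r_2\le x\le\gamma(r_1-1)/s_1$, and so $r_1\ge gs_1+1$. If $r_1=gs_1+1$, equality holds throughout. Then $\deg G=0$, every $B$ has slope $0$, and $c(H_1^*)=r_1-1$.
\end{proof}

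\begin{prop}\label{pu}
If $(H,Q)$ is not exceptional, then $u>g-1$.
\end{prop}

\begin{proof}
Assume $u\le g-1$. By Lemma \ref{lxy} we have $\nu>0$, and (\ref{main}) gives
$$g-1\le(1-\nu)u+\nu v.$$
Since $v\le s/r\le1$, this forces $g=2$, $u=v=1$, $r=s$, $x=u$ and $y=0$. So $\kappa=0$, all the $r_i,s_i$ are positive, and $\delta=0$ by (\ref{delta}). Thus the $H_i$ are semistable of slope $\mu(H)<1$, the $Q_i$ are semistable of slope $\mu(Q)>0$, and
$$m_H=r_1r_2(1-\mu(H)),\qquad m_Q=s_1s_2\,\mu(Q).$$
A positive rational number with denominator $n$ is at least $1/n$. So Remark \ref{req} gives $\mu(H)=0$ and $\mu(Q)=1$. Moreover $m_H=\hom(H_1,H_2)=r_1r_2$, so all the factors of $H$ are isomorphic to one line bundle $L$.

Maps between semistable bundles of degree $0$ have constant rank. Hence a subsheaf of $H$ of degree $0$ is a subbundle, and it is determined by its fibre at a point $p$. So the Quot scheme of such subsheaves of rank $r_1$ injects into the Grassmannian of $r_1$-planes in $H_p$. It is projective and $m_H=r_1r_2$, so this map is onto. Taking intersections, we see that every line of $H_p$ is the fibre of a line subbundle of degree $0$, necessarily isomorphic to $L$. Hence $H\simeq L^{\oplus r}$. In the same way $Q\simeq M^{\oplus r}$ with $\deg M=1$, and the pair is exceptional.
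\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $r\le(g-1)s+1$. By Proposition \ref{pu}, $r_1\ge(g-1)s_1+1$. Hence $0<r_2\le(g-1)s_2$. Then $r_1s_2>s_1r_2$, against $\kappa\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We use a standard count (compare \cite[Satz 2.2]{L}). The stack of bundles $H$ has dimension $-\chi(H,H)$. The stack of exact sequences of bundles $0\to H_1\to H\to H_2\to0$, with fixed ranks and degrees, has dimension
$$-\chi(H_1,H_1)-\chi(H_2,H_2)-\chi(H_2,H_1)=-\chi(H,H)+\chi(H_1,H_2).$$
Only finitely many ranks and degrees matter. So for $H$ in a dense open set independent of $Q$ we have $m_H\le\chi(H_1,H_2)\le r_1\deg H_2-r_2\deg H_1$. Thus $x\le u\,\mu(H_2)\le u\nu$, and (\ref{main}) gives $g-1\le v\nu<1$, a contradiction.
\end{proof}

\section{Stable bundles; proof of Theorem \ref{t2}}

We keep the setting of Section 3, and we assume that $H$ is stable and $r\le gs+2$. The pair is not exceptional, so $u>g-1$. In particular $0<r_1<r$. Stability of $H$ gives $H_1<\mu(H)<H_2$ and $\delta_H>0$. Hence $\kappa>0$, that is, $uv<1$; in particular $v<1$.

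If $r_1>gs_1$, then $\kappa>0$ gives $r_2>gs_2$. Since $r\le gs+2$, we conclude that either $u\le g$ or
\begin{equation}\label{border}
r_1=gs_1+1,\qquad r_2=gs_2+1,\qquad\kappa=s_1-s_2>0 .
\end{equation}
Put $e=\deg(H_2)_+$, so that $0\le e\le\nu r_2$, and put $\lambda=\max(\gamma,\nu)$.

\begin{lemma}\label{lst}
We have $x\le u\bigl(\lambda+(1-\lambda)e/r_2\bigr)$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be factors of $H_1$ and $H_2$, with slopes $\alpha<\beta\le\nu$. It is enough to show that
$$h:=\frac{\hom(A,B)}{\rk A\rk B}+\alpha\le\lambda+(1-\lambda)\max(\beta,0).$$
If $\alpha>0$, Proposition \ref{pbil} gives $h\le\beta+\alpha(1-\beta)\le\beta+\lambda(1-\beta)$.

If $\alpha\le0<\beta$, the dual of Lemma \ref{lmod} embeds $A$, with colength $-\deg A$, in a semistable bundle $S$ of degree $0$. Then $\hom(A,B)\le\hom(S,B)-\rk B\deg A$, and Corollary \ref{cbgn} gives $h\le\beta+\gamma(1-\beta)$.

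If $\beta\le0$, then $A^*>0$. Corollary \ref{cmod}(a) or Corollary \ref{cbgn}, applied to $\Hom(B^*,A^*)$, gives $h\le\gamma$.
\end{proof}

\begin{lemma}\label{lborder}
We have $\lambda=\gamma$, and {\rm(\ref{border})} holds.
\end{lemma}

\begin{proof}
By (\ref{main}) and Lemma \ref{lst},
$$g-1\le\lambda(1-\nu)u+\nu v.$$
Suppose $\lambda=\nu$. The right side is at most $\nu(1-\nu)u+\nu/u$, a convex function of $u\in[1,g+1]$. Its value at $u=1$ is $\nu(2-\nu)<1$. Its value at $u=g+1$ is at most $25/27$ if $g=2$, and at most $(g+2)/4$ if $g\ge3$. All these numbers are less than $g-1$, a contradiction. So $\lambda=\gamma$.

If $u\le g$ and $\nu>0$, the right side is at most $(g-1)(1-\nu)+\nu v<g-1$, again a contradiction. If $\nu=0$, then $u>g$ by Lemma \ref{lxy}. So (\ref{border}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $d=\deg F\ge0$. We have $\gamma r_1=(g-1)s_1+\gamma$. So the second inequality of (\ref{main}) and Lemma \ref{lst} give
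\begin{equation}\label{last}
(d-\gamma)r_2\le s_1\deg G+(s_1+1/g)\,e .
\end{equation}
By (\ref{border}),
$$\rk G<\rk F=(g+1)s_1+1,\qquad\rk G<(1+1/g)r_2 .$$
Both $e$ and $\deg G$ are at most $\nu\rk G$. So for $d>0$ they are at most $d-1$. There are four cases, according to the value of $d$.

\medskip\noindent
i) Assume $d\ge3$. Dividing (\ref{last}) by $r_2$, we get
$$d-\gamma<\nu\,\frac{(2g+1)s_1+1}{g}\le d\,\frac{2g+1}{g(g+1)} .$$
This says $d(g^2-g-1)<g^2-1$. But $3(g^2-g-1)-(g^2-1)=(2g+1)(g-2)\ge0$.

\medskip\noindent
ii) Assume $d=2$. The left side of (\ref{last}) is $(1+1/g)r_2>\rk G$. If $e=0$, the right side is at most $s_1\nu\rk G<\rk G$. If $e=1$, the right side is at most $2s_1+1/g$, while $r_2\ge1/\nu=\rk F/2$ gives
$$(1+1/g)r_2\ge\frac{(g+1)^2s_1+g+1}{2g}>2s_1+\frac1g .$$
In both cases (\ref{last}) fails.

\medskip\noindent
iii) Assume $d=1$. The left side of (\ref{last}) is positive and the right side is not.

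\medskip\noindent
iv) Assume $d=0$. By Lemma \ref{lxy} we have $\deg H=-1$, $\deg Q=1$ and $\deg Q_2=0$. Since $Q>0$, this forces $Q_2=0$. Hence $s_1=s$, $r_2=1$ and $r=gs+2$. The equality $x=g-1$ now says $m_H=(g-1)s+1$. So the stable bundle $B=H^*$, of degree $1$, has an irreducible family $T$ of line subbundles of degree $0$ with $\dim T=(g-1)s+1\ge2$.

If all the members of $T$ were isomorphic to one $L$, Corollary \ref{cbgn} would give
$$\dim T\le\hom(L,B)-1\le\gamma(r-1)=(g-1)s+\gamma,$$
which is false. So infinitely many isomorphism classes occur in $T$.

Every subsheaf of $B$ of colength one is semistable of degree $0$. Fix one such subsheaf, and take $L_0\in T$ not isomorphic to any of its factors. Then $\hom(L_0,B)=1$. Now take a subsheaf $B'\subset B$ of colength one which contains $L_0$. The members of $T$ contained in $B'$ form the zero locus of a section of a line bundle on $T$. So this locus contains an irreducible curve through $L_0$. The members of this curve are isomorphic to factors of $B'$, which are finite in number. Hence they are all isomorphic to $L_0$. This contradicts $\hom(L_0,B)=1$.
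\end{proof}

\section{Proof of Theorem \ref{t3}}

In this section $k$ has characteristic $0$, so tensor products of semistable bundles are semistable \cite[Theorem 3.1.4]{HL}. For semistable $A,B$ this gives
\begin{equation}\label{tens}
\hom(A,B)\le\rk A\rk B\,\max\bigl(1,\mu(B)-\mu(A)\bigr).
\end{equation}
Indeed, a semistable $V$ has $h^0(V)\le\rk V$ if $\mu(V)<1$, and $h^0(V)\le\deg V$ otherwise, by Corollary \ref{cbgn}.

By Theorem \ref{t1} we may assume $\rho:=r/s>1$. Put
$$N=g-1+\Delta,\qquad t=\mu(E)-\mu(H)=\frac{\Delta}{1+\rho}.$$
Then $\dim\Ext^1(Q,H)=Nrs$, and the hypothesis (\ref{kron}) reads
\begin{equation}\label{hyp}
\rho+\frac1\rho-N\le\frac1{rs}.
\end{equation}

Assume that the general $E$ is not stable. This time we choose the destabilizing $F$ so that $G\le\mu(E)$: we take a suitable term of the Harder--Narasimhan filtration if $E$ is not semistable, and any destabilizing subbundle otherwise. Inequalities (\ref{count}) and (\ref{delta}) become
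\begin{equation}\label{count2}
Ns_1r_2\le m_H+m_Q+s_1\delta_H+r_2\delta_Q,\qquad\delta\le t\kappa/s .
\end{equation}
We use the normalized degree $\deg'V=\deg V-\mu(H)\rk V$ and the corresponding normalized slope. The factors of $H_1$, $G$ and $Q_1$ have normalized slopes at most $0$, $t$ and $\Delta$ respectively. Those of $Q_2$ modulo torsion have normalized slopes at least $\Delta$. Also
$$\deg'H_2=-\deg'H_1=\delta_H,\qquad\deg'Q_2-\Delta s_2=\Delta s_1-\deg'Q_1=\delta_Q.$$
For a real number $z$ put $z^+=\max(z,0)$. There are three cases.

\medskip\noindent
i) Assume $\kappa=0$. Then $\delta=0$, $u=\rho$ and $v=1/\rho$. Since $r_1/s_1=r/s$ and $r_1<r$, we have $\gcd(r,s)>1$. This number divides $r^2+s^2-Nrs$, so (\ref{hyp}) gives $\rho+1/\rho\le N$. Let $n_H,n_Q$ be the denominators of $\mu(H),\mu(Q)$. By (\ref{count2}) and Remark \ref{req},
$$N\le\frac{\rho}{n_H^2}+\frac1{\rho\,n_Q^2}.$$
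Hence $n_H=n_Q=1$, and $\rho+1/\rho=N$ is an integer. This is impossible for a rational $\rho>1$.

\medskip\noindent
ii) Assume $\Delta\ge\rho$. Summing (\ref{tens}) over the factors, and adding the contribution of the torsion of $Q_2$, we get
$$m_H\le r_1r_2\max(1,t)+r_2\delta_H,\qquad m_Q\le s_1s_2+s\,\delta_Q .$$
So $Ns_1r_2\le r_1r_2\max(1,t)+s_1s_2+(r_2+s)\delta$. Since $\kappa/s=s_1(\rho-u)=r_2(1-\rho v)$,
$$(r_2+s)\delta\le t(r_2+s_2)s_1(\rho-u)+ts_1r_2(1-\rho v)=s_1r_2(\Delta-tu-tuv).$$
Therefore
$$g-1\le u(1-t)^++v-tuv .$$
The right side is affine in each of $u\in[0,\rho]$ and $v\in[0,1/\rho]$, so it is largest at a corner. As $\rho(1-t)^+\le\rho/(1+\rho)\le t$, it is less than $1$ at all four corners. This is a contradiction.

\medskip\noindent
iii) Assume $\kappa>0$ and $\Delta<\rho$. Then $0<t<1$. Put
$$w=1+\rho-\Delta=(1+\rho)(1-t),\qquad\sigma=\frac{gt}{1-t}=\frac{g\Delta}w,\qquad\tau=\max(1,\sigma-\Delta).$$
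We have $N=g+\rho-w$, so (\ref{hyp}) gives $1<w\le g$. In particular $\sigma\ge\Delta$.

Let $K\subset Q_2$ be the subsheaf formed by the torsion and the Harder--Narasimhan quotients of normalized slope $>\sigma$. Put $\eta=\deg'K-\sigma\rk K$; then $0\le\eta\le\delta_Q$. For $\alpha\le\Delta$ and any $\beta$ we have $\max(1,\beta-\alpha)\le\tau+(\Delta-\alpha)+(\beta-\sigma)^+$. So (\ref{tens}) gives
\begin{equation}\label{mQ}
m_Q\le\tau s_1s_2+s_2\delta_Q+s_1\eta .
\end{equation}

\noindent
{\bf Claim:} $m_H\le r_1r_2+r_2\delta_H-r_1(\delta_H+\eta)/\sigma$.

\medskip
Assume the Claim for the moment. Together with (\ref{count2}) and (\ref{mQ}) it gives
$$Ns_1r_2\le r_1r_2+\tau s_1s_2+\frac{t\kappa}s\Bigl(r_2+s_2+(s_1-r_1/\sigma)^+\Bigr).$$
Divide by $s_1r_2$ and substitute $u=\rho-\kappa/(ss_1)$ and $v=1/\rho-\kappa/(rr_2)$. We obtain
$$\rho+\frac\tau\rho-N\ge\frac{\kappa\,\Phi}{ss_1r_2},\qquad
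\Phi=r_2+\frac{\tau s_1}\rho-t(r_2+s_2)-t\Bigl(s_1-\frac{r_1}\sigma\Bigr)^+ .$$

As a function of $(r_1,s_1)$, $\Phi$ is concave. Our point lies in the triangle with vertices $(0,0)$, $(0,s)$, $(r,s)$. At these vertices $\Phi$ takes the values
$$s(w-1),\qquad s(w-1+\tau/\rho),\qquad\theta s\tau/\rho,
\qquad\text{where }\ \theta=1-\frac{\rho t}\tau\Bigl(1-\frac\rho\sigma\Bigr)^+.$$
We have $0<\theta\le1$. Indeed, if $\sigma>\rho$, then $\rho t(1-\rho/\sigma)=\rho(1-t)(\sigma-\rho)/g<\sigma-\rho<\tau$. Comparing values at the vertices, we find
$$\Phi\ge\theta\,\frac{(w-1)r_2+\tau s_1}\rho\ge\theta\Bigl(w-1+\frac\tau\rho\Bigr)\frac{s_1r_2}r .$$
Hence
\begin{equation}\label{final}
\frac\tau\rho-(g-w)=\rho+\frac\tau\rho-N\ge\frac{\kappa\theta}{rs}\Bigl(w-1+\frac\tau\rho\Bigr)>0 .
\end{equation}

Now $(\sigma-\Delta)/\rho=(g-w)\Delta/(w\rho)\le g-w$. So (\ref{final}) forces $\tau=1$ and $w+1/\rho>g$. Since $rs(\rho+1/\rho-N)$ is a positive integer, equality holds in (\ref{hyp}). Then (\ref{final}) gives $\kappa\theta<1$.

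In particular $\theta<1$, so $\rho<\sigma\le\Delta+1=\rho+2-w$. Thus $g-1/\rho<w<2$, and $g=2$. The inequalities $\sigma>\rho$ and $w>2-1/\rho$ now read
$$\frac\rho{\rho+2}<t<\frac{\rho^2-\rho+1}{\rho^2+\rho}.$$
They imply $\rho<2$, and then $t<1/2$ and $\sigma<2$. So $\theta>1-\frac\rho2(1-\frac\rho2)\ge\frac34$, and $\kappa=1$. It follows that $\delta\le t/s<1/r$. As $r\delta_H$ and $s\delta_Q$ are non-negative integers, $\delta=0$. By (\ref{count2}) and Remark \ref{req},
$$N\le u+v\le\rho-\frac1{s^2}+\frac1\rho .$$
Since $s<r$, this contradicts (\ref{hyp}). It remains only to prove the Claim.

\begin{proof}[Proof of the Claim]
Let $G_1\subset G$ be the preimage of $K$, so that $H_2\subset G_1$. Put $n=\rk G_1$ and $d=\deg'G_1$. Then
$$r_2\le n\le2r_2\le gr_2,\qquad d\le tn,\qquad n-\frac d\sigma=r_2-\frac{\delta_H+\eta}\sigma .$$
Let $A$ be a factor of $H_1$, of normalized slope $-\xi\le0$. The sum of the numbers $\xi\rk A$ over all the factors is $\delta_H$. So it is enough to prove
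$$\frac{\hom(A,H_2)}{\rk A}\le n-\frac d\sigma+\xi r_2 .$$

Put $z=t+\xi$. If $z\ge1$, the left side is at most $tr_2+\xi r_2$ by (\ref{tens}). This is enough, because $n-d/\sigma\ge n(1-(1-t)/g)\ge tr_2$.

If $z<1$, apply Lemma \ref{lbgn} to $A^*\otimes G_1\le z$. From $d\le tn$ we have $(d+\xi n)/z\ge d/t$. Therefore
$$\frac{\hom(A,G_1)}{\rk A}\le n-\frac1g\Bigl(\frac{d+\xi n}z-d-\xi n\Bigr)
\le n-\frac d\sigma+\frac{\xi n}g\le n-\frac d\sigma+\xi r_2 .$$
This proves the Claim, and Theorem \ref{t3}.
\end{proof}

\end{document}
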